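\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\p}{\partial}
\renewcommand{\Im}{\operatorname{Im}}

\title[Caustics of Lagrangians with stably trivial Gauss map]{Caustics of Lagrangians with stably trivial Gauss map: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-Gavela and Darrow proved that a Lagrangian homotopy sphere is Hamiltonian isotopic to one having only fold tangencies with a given Lagrangian distribution precisely when the distribution is stably trivial along the sphere. We give a short proof which is the same in every dimension $n\geq 2$. As in the original, the h-principle for the simplification of caustics reduces the theorem to a homotopical problem. We solve that problem with one explicit formula and the Hopf degree theorem, using no homotopy groups of the classical groups. The argument also shows that stable triviality is sufficient for every closed connected Lagrangian of dimension at least two.
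\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

Throughout, $L$ is a closed connected Lagrangian submanifold of a symplectic manifold $(M,\omega)$ of dimension $2n$, where $n\geq 2$, and $\gamma\subset TM$ is a Lagrangian distribution. One would like to move $L$ by a Hamiltonian isotopy until all its tangencies with $\gamma$ are folds. By the h-principle of \'Alvarez-Gavela \cite{AG18}, whether this can be done depends only on the homotopy class of $\gamma|_L$. For homotopy spheres, \'Alvarez-Gavela and Darrow \cite{AD22} characterized the favorable classes by the following condition.

\begin{definition}
The distribution $\gamma|_L$ is \emph{stably trivial} if there is a homotopy of Lagrangian subbundles of $TM|_L\oplus\C$ from $\gamma|_L\oplus\R$ to $TL\oplus\R$.
\end{definition}

The purpose of this article is to give a short proof of their theorem.

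\begin{theorem}[{\cite[Theorem 1.2]{AD22}}]\label{thm:intro}
Suppose that $L$ is a homotopy sphere. Then $L$ is Hamiltonian isotopic to a Lagrangian submanifold all of whose tangencies with $\gamma$ are folds if and only if $\gamma|_L$ is stably trivial.
\end{theorem}

\begin{remark} The proof gives two further statements.
\begin{enumerate}
\item Stable triviality is sufficient for every closed connected $L$. It is necessary whenever the Maslov class vanishes, see Corollary \ref{cor:closed}.
\item Let $\Lambda_n=U_n/O_n$ be the Lagrangian Grassmannian. The kernel of $\pi_n\Lambda_n\to\pi_n\Lambda_{n+1}$ is generated by a sphere of folds, and each of its elements has a representative with only folds. This is the homotopical form of the theorem in \cite{AD22}, see Corollary \ref{cor:kernel}.
\end{enumerate}
\end{remark}

The main point is sufficiency, and the argument is as follows. Identify $TM|_L$ with $TL\otimes\C$. To a unit vector $(v,a)\in TL\oplus\R$ we associate the Lagrangian plane
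\begin{equation}\label{eq:Gamma}
\Gamma(v,a)= i\,v^\perp\oplus \R\, e^{2i\arctan a}\,v ,
\end{equation}
where $v^\perp$ is the orthogonal complement of $v$ in $TL$. In particular $\Gamma(0,\pm1)=i\,TL$. A stable trivialization of $\gamma|_L$ carries the vector $(0,1)\in\gamma\oplus\R$ to a unit section $u$ of $TL\oplus\R$. Splitting off this moving vector at each time gives a homotopy from $\gamma|_L$ to $\Gamma(u)$. By the Hopf degree theorem, $u$ is homotopic to the normalized $1$-jet $(\nabla f,f)/|(\nabla f,f)|$ of some function $f$. For such a section, \eqref{eq:Gamma} has folds along $\{f=0\}$ and no other tangencies.

\subsection{Relation to earlier work}

The h-principle \cite{AG18} builds on work of Entov \cite{En99}, who also solved the homotopical problem for oriented distributions along oriented surfaces. Spheres of even dimension were treated in \cite{AG18}. The proof of Theorem \ref{thm:intro} in \cite{AD22}, which is the only earlier one we know, shows that for $n\neq 3,7$ a stably trivial element of $\pi_n\Lambda_n$ is determined by its underlying real vector bundle. This is checked according to the residue of $n$ modulo $8$, using Bott periodicity \cite{B59}, the nonstable computations of Kervaire \cite{K60} and Kachi \cite{K78}, and the non-parallelizability of spheres. The dimensions $3$ and $7$ need a separate argument with quaternionic and octonionic frames. We avoid all of these because we never have to decide whether a class in $\pi_n\Lambda_n$ is nonzero. We quote the h-principle, exactly as \cite{AD22} does, and otherwise use only linear algebra and elementary differential topology.

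Several ingredients are borrowed. Folds along the boundary of a domain with prescribed Euler characteristic are used in \cite[Section 3.3]{AD22} to realize Euler numbers; we use the same domains to realize degrees. The map $\rho_w$ of Section \ref{sec:linear} is a version of the classical local section of $U_{n+1}\to S^{2n+1}$ by complex reflections, see \cite{S51}. The link between folds and a single stabilization of the tangent bundle is familiar for smooth maps from the work of Eliashberg \cite{E70} and Ando \cite{An01}. The necessity of stable triviality is proved for spheres in \cite[Section 2.2]{AD22}, and appears for Legendrians with vanishing Maslov class in \cite{AGIS26}. We include a proof so as not to depend on either.

\subsection{Structure of the article}

Section \ref{sec:folds} recalls the h-principle, proves necessity, and reduces sufficiency to a homotopical statement. Section \ref{sec:homotopy} proves that statement. Section \ref{sec:app}, which is not needed for Theorem \ref{thm:intro}, contains the two corollaries.

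\section{Folds}\label{sec:folds}

\subsection{Tangencies of fold type}

\subsubsection{Conventions}

Put $E=TL$. A compatible almost complex structure gives a metric on $E$ and identifies $TM|_L$ with the Hermitian bundle $V=E\otimes\C$. A real subspace of half dimension is Lagrangian when the Hermitian product is real on it. From now on a \emph{distribution} is a smooth Lagrangian subbundle of $V$ or of $V\oplus\C$, and $\simeq$ denotes homotopy through distributions. Homotopies can always be taken smooth. Multiplication by $e^{it}$, $0\leq t\leq\pi/2$, shows that $\gamma\simeq i\gamma$ for every distribution $\gamma$. We write $\mathbf e=(0,1)\in V\oplus \C$.

\subsubsection{Recognizing folds}

For a distribution $\gamma\subset V$, the kernel of the imaginary part $\Im:\gamma\to E$ is $\gamma\cap E$. Let $\delta$ be the determinant of this map in local frames. Its zeros are the \emph{tangencies} of $\gamma$.

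\begin{definition}
A tangency $x$ is a \emph{fold} if $\gamma_x\cap E_x$ is a line on which $d\delta$ is nonzero. We call $\gamma$ \emph{folded} if all its tangencies are folds.
\end{definition}

This is the usual condition: the tangency has corank one, the tangency locus is cut out transversely, and the line $\gamma_x\cap E_x$ is transverse to that locus.

\begin{lemma}\label{lem:criterion}
Suppose that over an open subset of $L$ we have
\begin{equation}\label{eq:split}
\gamma=\gamma'\oplus\R\, e^{i\theta}\xi,
\end{equation}
where $\xi$ is a unit vector field, $\theta$ is a smooth function with $|\theta|<\pi/2$, and $\gamma'\subset\xi^\perp\otimes\C$ is a Lagrangian subbundle transverse to $\xi^\perp$. Then the tangencies in this subset are the zeros of $\theta$, and such a zero is a fold if and only if $d\theta(\xi)\neq0$ there.
\end{lemma}

\begin{proof}
The map $\Im$ is the direct sum of an isomorphism $\gamma'\to\xi^\perp$ and the map $e^{i\theta}\xi\mapsto(\sin\theta)\,\xi$. So $\delta$ is $\sin\theta$ times a nowhere zero function, and $\gamma\cap E=\R\xi$ where $\theta=0$.
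\end{proof}

\subsubsection{The h-principle}

The following result is our only symplectic input. The article \cite{AG18} is written in the language of foliations. The formulation for distributions is that of \cite[Section 1.4]{AGEN22}, and is the one quoted in \cite{AD22}.

\begin{theorem}[\cite{AG18}]\label{thm:hp}
Let $L\subset M$ be a closed Lagrangian submanifold and $\gamma_t\subset TM$, $t\in[0,1]$, a homotopy of Lagrangian distributions such that $\gamma_1|_L$ is folded. Then some Hamiltonian isotopy takes $L$ to a Lagrangian submanifold all of whose tangencies with $\gamma_0$ are folds.
\end{theorem}

\subsection{Stable triviality of folds}

After one stabilization, a fold can be cancelled against a line turning in the opposite direction.

\begin{lemma}\label{lem:necessity}
If $\gamma\subset V$ is folded, then $\gamma\oplus\lambda\simeq E\oplus\R$ for some map $\lambda$ from $L$ to the circle $\Lambda_1$ of real lines in $\C$.
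\end{lemma}

\begin{proof}
We first obtain a splitting \eqref{eq:split} near the tangency locus $\Sigma$. Write $\gamma_x=U(E_x)$ with $U$ unitary. The symmetric unitary operator $S=UU^T$ does not depend on the choice of $U$, and $\gamma_x=\{z: S\bar z=z\}$. The real and imaginary parts of $S$ are commuting symmetric operators. Hence $E_x$ has an orthonormal basis with $S\xi_j=e^{2i\theta_j}\xi_j$, and $\gamma_x=\bigoplus_j\R\, e^{i\theta_j}\xi_j$.

Along $\Sigma$ the eigenvalue $1$ is simple. On a small neighborhood $N$ of $\Sigma$ it therefore continues to a smooth simple eigenvalue $e^{2i\theta}$, with $|\theta|<\pi/2$ and with a smooth eigenline in $E$, while the other eigenvalues stay different from $1$. By Lemma \ref{lem:criterion}, applied locally, $d\theta$ is nonzero on this line after shrinking $N$. Taking for $\xi$ the unit eigenvector with $d\theta(\xi)>0$ gives \eqref{eq:split} on all of $N$.

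Put $\tau=\tan\theta$, so that $\Sigma=\{\tau=0\}$. Choose a function $\beta$ with compact support in $N$ which equals $1$ on a neighborhood $N'$ of $\Sigma$, and a function $b$ with compact support in $N'$ which equals $1$ on $\Sigma$. Set $\lambda=\R(\beta-i\tau)$ on $N$ and $\lambda=i\R$ elsewhere. Away from $\Sigma$, the distribution $\gamma\oplus\lambda$ is transverse to $E\oplus\R$. Over $N'$ it is the member $s=0$ of the family
\[
\gamma'\oplus\{y+iA_sy:\ y\in\R\xi\oplus\R\mathbf e\},\qquad
A_s=\begin{pmatrix}\tau& sb\\ sb&-\tau\end{pmatrix},\qquad 0\leq s\leq1 .
\]
These planes are Lagrangian because $A_s$ is symmetric, and the homotopy is constant outside the support of $b$. Since $\det A_1=-\tau^2-b^2<0$, it ends at a distribution transverse to $E\oplus\R$ over all of $L$. Such a distribution has the form $\{Qy+iy: y\in E\oplus\R\}$ with $Q$ symmetric. Scaling $Q$ to zero deforms it to $i(E\oplus\R)\simeq E\oplus\R$.
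\end{proof}

\subsection{Reduction to homotopy theory}

In Section \ref{sec:homotopy} we prove the following converse, for any closed connected $L$ of dimension $n\geq2$.

\begin{theorem}\label{thm:main}
Every stably trivial distribution $\gamma\subset V$ is homotopic to a folded one.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:intro} assuming Theorem \ref{thm:main}]
If $\gamma|_L$ is stably trivial, Theorem \ref{thm:main} deforms it to a folded distribution. This homotopy extends over $M$ by the homotopy extension property, and Theorem \ref{thm:hp} provides the isotopy.

Conversely, let $\varphi_t$ be a Hamiltonian isotopy such that $\varphi_1(L)$ has only fold tangencies with $\gamma$. Then $(\varphi_t^*\gamma)|_L$ is a homotopy from $\gamma|_L$ to a folded distribution. By Lemma \ref{lem:necessity} we have $\gamma|_L\oplus\lambda\simeq E\oplus\R$ for some $\lambda:L\to\Lambda_1$. A homotopy sphere of dimension $n\geq2$ is simply connected, so $\lambda$ is homotopic to the constant line $\R$.
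\end{proof}

\section{The homotopical argument}\label{sec:homotopy}

\subsection{Splitting off a vector}\label{sec:linear}

We work in one fibre of $V\oplus\C$. A \emph{marked plane} is a pair $(P,w)$ consisting of a Lagrangian plane $P\subset V\oplus\C$ and a unit vector $w=(v,a)\in P$. Let $H_w$ be the Hermitian orthogonal complement of $w$. Since the Hermitian product is real on $P$, the intersection $P\cap H_w$ is a real hyperplane in $P$, and so is Lagrangian in $H_w$.

Suppose that $w\neq-i\mathbf e$, or equivalently that $a\neq-i$. We then define
\[
\rho_w:H_w\to V,\quad \rho_w(z,c)=z-\frac{c}{a+i}\,v,
\qquad\text{and}\qquad D(P,w)=i\,\rho_w(P\cap H_w).
\]

\begin{lemma}\label{lem:linear}
The subspace $D(P,w)\subset V$ is Lagrangian and depends smoothly on the marked plane $(P,w)$, $w\neq -i\mathbf e$. Moreover:
\begin{enumerate}
\item $D(\gamma\oplus\R,\mathbf e)=i\gamma$ for every Lagrangian plane $\gamma\subset V$.
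\item $D(E\oplus\R,w)$ is the plane $\Gamma(w)$ of \eqref{eq:Gamma} for every unit vector $w\in E\oplus\R$. In particular $\Gamma$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y=(z,c)\in H_w$ and $k=c/(a+i)$ we have
\[
y-kw=(\rho_w(y),\,ik).
\]
Taking norms gives $|y|^2+|k|^2=|\rho_w(y)|^2+|k|^2$. So the complex linear map $\rho_w$ is unitary, and the first assertion follows. Since $\rho_{\mathbf e}$ is the identity of $V$, we get (1).

For (2), if $v=0$ then both sides are $iE$. If $v\neq0$, then $|v|^2=1-a^2$ shows that $(E\oplus\R)\cap H_w$ is spanned by $v^\perp\subset E$ and the vector $(av,a^2-1)$. The map $\rho_w$ is the identity on $v^\perp$, and
\[
i\,\rho_w(av,a^2-1)=i\Big(a+\frac{1-a^2}{a+i}\Big)v=\frac{1+ia}{1-ia}\,v=e^{2i\arctan a}\,v. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:destab}
If $\gamma\subset V$ is stably trivial, then $\gamma\simeq\Gamma(u)$ for some unit section $u$ of $E\oplus\R$.
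\end{lemma}

\begin{proof}
Let $P_t$ be a homotopy from $\gamma\oplus\R$ to $E\oplus\R$. It is a Euclidean vector bundle over $L\times[0,1]$, with a connection in the $t$ direction given by orthogonal projection. Parallel transport of $w_0=\mathbf e$ gives unit sections $w_t$ of $P_t$. Put $u=w_1$.

The family $(P_t,w_t)$ is a section of the bundle of marked planes over $L\times[0,1]$. In each fibre the map $(P,w)\mapsto w\in S^{2n+1}$ is $U_{n+1}$-equivariant, hence a submersion. So the condition $w=-i\mathbf e$ defines a closed submanifold of codimension
\[
2n+1>n+1=\dim (L\times[0,1]).
\]
Our section misses this submanifold at $t=0,1$, where the last coordinate of $w_t$ is real. By transversality it misses it for all $t$, after a small perturbation of $(P_t,w_t)$ fixed at $t=0,1$. By Lemma \ref{lem:linear}, the family $D(P_t,w_t)$ is then a homotopy from $i\gamma$ to $\Gamma(u)$. Finally, $\gamma\simeq i\gamma$.
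\end{proof}

\subsection{A degree computation}

If $0$ is a regular value of a smooth function $f:L\to\R$, we obtain a unit section of $E\oplus\R$ by setting
\[
u_f=\frac{(\nabla f,\,f)}{\sqrt{|\nabla f|^2+f^2}} .
\]

\begin{lemma}\label{lem:degree}
Every unit section $u$ of $E\oplus\R$ is homotopic through unit sections to some $u_f$.
\end{lemma}

\begin{proof}
After a perturbation, $u$ is transverse to the section $-\mathbf e$, so the set $\{u=-\mathbf e\}$ is finite. Since $L$ is connected, this set lies in the interior of a closed ball $B\subset L$. Orient $B$, trivialize $E|_B$ by a positive orthonormal frame, and orient $S^n$ by the chart $(v,a)\mapsto v$ at $-\mathbf e$. Let $k$ be the number of points of $\{u=-\mathbf e\}$, counted with sign.

Take $\psi:L\to[0,1]$ equal to $0$ near these points and to $1$ outside the interior of $B$. Normalizing $(1-s\psi)u+s\psi\,\mathbf e$, $0\leq s\leq 1$, deforms $u$ to a section equal to $\mathbf e$ outside the interior of $B$, and creates no new preimages of $-\mathbf e$. The result is a map $(B,\p B)\to(S^n,\mathbf e)$ of degree $k$. By the Hopf theorem \cite[\S7]{M65}, such maps are classified up to homotopy relative to $\p B$ by their degree. It therefore suffices to find $f$ such that $u_f$ meets $-\mathbf e$ transversely, only in the interior of $B$, and with signed count $k$.

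Choose a compact smooth domain $\Omega$ in the interior of $B$ with $\chi(\Omega)=k$. For $k>0$ take $k$ disjoint balls. For $k\leq0$ take a regular neighborhood of a wedge of $1-k$ circles, which is possible because $n\geq2$. Let $f$ be a Morse function with regular value $0$ and $\{f\leq0\}=\Omega$. Then $u_f=-\mathbf e$ exactly at the critical points of $f$ in $\Omega$. At such a point $x$ the derivative of $u_f$ in our chart is $\operatorname{Hess}_x f/|f(x)|$. So the intersections are transverse, and by the Poincar\'e--Hopf theorem \cite[\S6]{M65} their signed count is $\sum_x(-1)^{\operatorname{ind}x}=\chi(\Omega)=k$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:destab} and \ref{lem:degree} we have $\gamma\simeq\Gamma(u_f)$ for some $f$. At the critical points of $f$, the plane $\Gamma(u_f)=iE$ is transverse to $E$. Elsewhere $\Gamma(u_f)$ has the form \eqref{eq:split}, with
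\[
\xi=\frac{\nabla f}{|\nabla f|},\qquad \gamma'=i\,\xi^\perp,\qquad
\theta=2\arctan\frac{f}{\sqrt{|\nabla f|^2+f^2}} .
\]
The zeros of $\theta$ are those of $f$. At these points $d\theta=2\,df/|\nabla f|$, so $d\theta(\xi)=2$. By Lemma \ref{lem:criterion}, $\Gamma(u_f)$ is folded.
\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

\section{Applications}\label{sec:app}

\subsection{Closed Lagrangians}

Writing $\gamma_x=U(E_x)$ with $U$ unitary, we obtain a well-defined map $(\det U)^2:L\to S^1$. Its homotopy class is the Maslov class $\mu(\gamma)\in H^1(L;\Z)$. It is invariant under homotopies of $\gamma$ and additive under direct sums.

\begin{corollary}\label{cor:closed}
For any closed connected Lagrangian $L\subset M$ of dimension $n\geq2$, the following are equivalent.
\begin{enumerate}
\item $\gamma|_L$ is stably trivial.
\item $\mu(\gamma|_L)=0$, and $L$ is Hamiltonian isotopic to a Lagrangian submanifold all of whose tangencies with $\gamma$ are folds.
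\end{enumerate}
\end{corollary}

\begin{proof}
Stable triviality implies $\mu(\gamma|_L)=\mu(E\oplus\R)=0$. In the proof of Theorem \ref{thm:intro}, the assumption that $L$ is a homotopy sphere served only to make $\lambda$ null-homotopic. Since $\gamma|_L\oplus\lambda\simeq E\oplus\R$ gives $\mu(\lambda)=-\mu(\gamma|_L)$, this also holds when $\mu(\gamma|_L)=0$.
\end{proof}

\subsection{The stably trivial elements of \texorpdfstring{$\pi_n\Lambda_n$}{the nth homotopy group}}

We represent elements of $\pi_n\Lambda_n$ by distributions on $\R^n$ which equal $i\R^n$ outside a compact set. Formula \eqref{eq:Gamma} with $E=\R^n$ is a map $\Gamma:(S^n,\mathbf e)\to(\Lambda_n,i\R^n)$. Orienting $S^n$ as in Lemma \ref{lem:degree}, we get a class $[\Gamma]\in\pi_n\Lambda_n$.

Let $\Omega\subset\R^n$ be a compact smooth domain. Take a collar $\p\Omega\times[-1,1]$ whose coordinate $t$ is proportional to the signed distance and increases outwards, and put $\xi=\nabla t/|\nabla t|$. Let $\alpha(\Omega)\in\pi_n\Lambda_n$ be the class of the plane field equal to $i\xi^\perp\oplus\R\, e^{i\pi t/2}\xi$ on the collar and to $i\R^n$ elsewhere. In the terminology of \cite{AD22}, this is the class of the formal fold $\p\Omega$ with its outward co-orientation.

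\begin{corollary}[{\cite[Theorem 2.11 and Remark 3.7]{AD22}}]\label{cor:kernel}
For $n\geq2$ the kernel of $\pi_n\Lambda_n\to\pi_n\Lambda_{n+1}$ is generated by $[\Gamma]$, and $\alpha(\Omega)=\chi(\Omega)[\Gamma]$. In particular $\alpha(D^n)$ is a generator, and every element of the kernel is of the form $\alpha(\Omega)$.
\end{corollary}

\begin{proof}
Extend $\rho_w$ to a unitary operator $g_w$ of $\C^{n+1}$ by $g_w(w)=\mathbf e$. For $w\in S^n$ we have $(-i\,\Gamma(w))\oplus\R=g_w(\R^{n+1})$. The right side is defined for all $w$ in the contractible space $S^{2n+1}\setminus\{-i\mathbf e\}$. Since $\Gamma$ is freely homotopic to $-i\,\Gamma$, the class $[\Gamma]$ lies in the kernel.

Conversely, represent an element of the kernel as $i\gamma$, with $\gamma=\R^n$ near infinity. There is a homotopy $P_t$ from $\gamma\oplus\R$ to $\R^{n+1}$ which is constant near infinity. The proof of Lemma \ref{lem:destab} applies with $w_t=\mathbf e$ near infinity, where no perturbation is needed. It gives $[i\gamma]=[\Gamma\circ u]=\deg(u)[\Gamma]$.

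Finally, let $f$ be a nondecreasing function of $t$ on the collar, with a simple zero at $t=0$ and equal to $\pm1$ near $t=\pm1$. Extend it to $\R^n$ by $\pm1$. Then $\Gamma(u_f)$ is $i\R^n$ off the collar. On the collar it is $i\xi^\perp\oplus\R\, e^{i\theta(t)}\xi$, with $\theta(\pm1)=\pm\pi/2$. Interpolating linearly between $\theta(t)$ and $\pi t/2$ shows that $\alpha(\Omega)=\deg(u_f)[\Gamma]$. After a small perturbation making $f$ Morse on $\Omega$, the count in Lemma \ref{lem:degree} gives $\deg(u_f)=\chi(\Omega)$. As we saw there, $\chi(\Omega)$ takes every integer value.
\end{proof}

\end{document}
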